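\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tI}{{\tilde{I}}}
\newcommand{\tT}{{\tilde{T}}}
\newcommand{\LG}{{\rm LG}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sd}{\mathbin{\triangle}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Principal Minors and Pfaffians in Characteristic Two:\\ a Proof by Counting Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
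Van Geemen and Marrani proved that, in characteristic two, the principal minors of a symmetric matrix of size $n$ are the principal Pfaffians of an explicit alternating matrix of size $n+1$. We derive this theorem from the definitions of the determinant and the Pfaffian, using only that a set of even size has an odd number of perfect matchings. The proof takes a few lines, has no induction and no case distinction, and does not use the relation $\Pf^2=\det$. We then recover the geometric form of the theorem: the principal minor map sends the Lagrangian Grassmannian onto the spinor variety, and its image is an intersection of quadrics.
\end{abstract}

\section{Introduction}

In \cite{vGM}, van Geemen and Marrani study the map
\begin{gather*}
\pi\colon \ \cS_n:=\{\text{symmetric $n\times n$ matrices}\}\longrightarrow \PP^{2^n-1}
\end{gather*}
whose coordinates are the principal minors, together with its extension to the Lagrangian Grassmannian $\LG(n,2n)$. Let $Z_n$ be the image of this extension. The complex variety $Z_n$ is the zero set of quartics obtained from Cayley's hyperdeterminant \cite{HS,Oeding}. Over $\FF_2$, however, work on Pauli groups \cite{HSL} had produced quadratic equations for $n=3,4$.

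The explanation given in \cite{vGM} involves a second map,
\begin{gather*}
\sigma\colon \ \cA_{n+1}:=\{\text{alternating $(n+1)\times(n+1)$ matrices}\}\longrightarrow \PP^{2^n-1},
\end{gather*}
whose coordinates are the principal Pfaffians and whose image is dense in the spinor variety $\bS_{n+1}$. The main theorem of that paper, \cite[Theorem~2.3]{vGM}, states that in characteristic two
\begin{gather*}
\pi=\sigma\circ\alpha
\end{gather*}
for an explicit map $\alpha\colon\cS_n\to\cA_{n+1}$. It follows that $Z_n=\bS_{n+1}$, an intersection of quadrics.

The original proof establishes two recursions for the determinant of a symmetric matrix, one for each parity of $n$, by examining several types of monomials. An induction, again divided according to parity, compares them with the row expansion of the Pfaffian. The same paper indicates a second route to $Z_n=\bS_{n+1}$, through the exceptional isogeny between types $B_n$ and $C_n$ and Gow's construction of the spin module \cite{Gow}. Al Ahmadieh and Vinzant \cite{AV} later obtained quadratic equations from their description of principal minors over unique factorization domains. The shortest earlier route that we know of uses an identity of Ding and Kim \cite{DK} for rank one perturbations of alternating matrices (see also \cite{CCLV}). Combined with Cayley's relation $\Pf^2=\det$ and the Frobenius map, it gives the square of the required equality, see Remark~\ref{compare}.

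Here we prove the equality itself, with none of these tools. Adjoining a diagonal entry $1$ to the symmetric matrix turns all instances of the theorem into a single formula: a symmetric determinant of even size is the Pfaffian of its $2\times2$ principal minors. Both sides of this formula are sums over involutions. An involution with $2k$ fixed points occurs once on one side and $1\cdot3\cdots(2k-1)$ times on the other, and this number is odd. The individual steps have precedents, in particular in work of Lieb \cite{Lieb} and Valiant \cite{Valiant}, which we describe in Remark~\ref{credit}.

The theorem is stated in Section~\ref{maps} and proved in Section~\ref{secproof}. Section~\ref{global} is not needed for that proof. It derives the geometric consequences, including a direct verification of the quadratic equations.

\section{The maps}\label{maps}

\subsection{The coefficients}
In Sections~\ref{maps} and~\ref{secproof}, matrices have entries in a commutative ring $R$ in which $2=0$, so all signs can be dropped. When we speak of maps to projective space, $R$ is a field. We write $[n]:=\{1,\ldots,n\}$, and $X_J$ denotes the submatrix of a square matrix $X$ with rows and columns in $J$.

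\subsection{Principal minors and Pfaffians}
Let $J$ be a finite set. The determinant of $X=(x_{ij})_{i,j\in J}$ is
\begin{gather}\label{defdet}
\det(X)=\sum_w x_w,\qquad x_w:=\prod_{i\in J}x_{i,w(i)},
\end{gather}
where $w$ runs over the permutations of $J$. A \emph{perfect matching} of $J$ is a partition of $J$ into pairs. A set with $2k$ elements has $1\cdot3\cdots(2k-1)$ perfect matchings, where the empty product, for $k=0$, is $1$.

A matrix $A=(a_{ij})_{i,j\in J}$ is alternating if $a_{ij}=a_{ji}$ and $a_{ii}=0$. For $\sharp J$ even, its Pfaffian is
\begin{gather}\label{defpf}
\Pf(A)=\sum_M\prod_{\{i,j\}\in M}a_{ij},
\end{gather}
where $M$ runs over the perfect matchings of $J$. The empty matrix has determinant and Pfaffian~$1$.

For $I\subset[n]$, let $\tI$ be whichever of $I$ and $I\cup\{n+1\}$ has even size. Then $I\mapsto\tI$ is a bijection from the subsets of $[n]$ to the subsets of $[n+1]$ of even size. We index the coordinates $z_\tI$ of $\PP^{2^n-1}$ by the latter. The principal minor map and the Pfaffian map are given by
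\begin{gather*}
\pi(S)_\tI:=\det(S_I)\quad(S\in\cS_n),\qquad \sigma(A)_\tI:=\Pf(A_\tI)\quad(A\in\cA_{n+1}).
\end{gather*}

\subsection{The map from symmetric to alternating matrices}
Following \cite{vGM}, we associate to $S=(x_{ij})\in\cS_n$ the matrix $\alpha(S)=(a_{ij})\in\cA_{n+1}$ with
\begin{gather}\label{defalpha}
a_{ij}:=x_{ii}x_{jj}+x_{ij}^2\quad(1\le i<j\le n),\qquad a_{i,n+1}:=x_{ii}\quad(1\le i\le n).
\end{gather}

\begin{Theorem}[van Geemen--Marrani]\label{thm}
For every $n$, every $S\in\cS_n$ and every $I\subset[n]$,
\begin{gather*}
\det(S_I)=\Pf\big(\alpha(S)_\tI\big).
\end{gather*}
In particular, $\pi=\sigma\circ\alpha$ over every field of characteristic two.
\end{Theorem}

\begin{Example}[the case $n=3$]
For $I=\{1,2,3\}$ the right hand side is
\begin{gather*}
\big(x_{11}x_{22}+x_{12}^2\big)x_{33}+\big(x_{11}x_{33}+x_{13}^2\big)x_{22}+\big(x_{22}x_{33}+x_{23}^2\big)x_{11}.
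\end{gather*}
The monomial $x_{11}x_{22}x_{33}$ of the identity permutation occurs three times, and the monomial of each transposition occurs once. The two $3$-cycles are missing, but their monomials cancel in $\det(S)$. The same count works in general.
\end{Example}

\section{The proof of Theorem \ref{thm}}\label{secproof}

\subsection{A symmetric determinant as a sum over matchings}

\begin{Proposition}\label{prop}
Let $X=(x_{ij})_{i,j\in J}$ be a symmetric matrix over $R$, with $\sharp J$ even. Then
\begin{gather*}
\det(X)=\sum_M\prod_{\{i,j\}\in M}\big(x_{ii}x_{jj}+x_{ij}^2\big),
\end{gather*}
where $M$ runs over the perfect matchings of $J$.
\end{Proposition}

\begin{proof}
By symmetry $x_w=x_{w^{-1}}$, so the terms of \eqref{defdet} with $w\ne w^{-1}$ cancel in pairs. The left hand side is therefore $\sum_{w^2=1}x_w$.

On the right hand side, multiply out the product belonging to $M$. For each pair $\{i,j\}\in M$ one either fixes $i$ and $j$, with factor $x_{ii}x_{jj}$, or exchanges them, with factor $x_{ij}x_{ji}$. The product is thus the sum of $x_w$ over the involutions $w$ (the identity included) which map each pair of $M$ to itself. A given involution $w$ has an even number $2k$ of fixed points, as $\sharp J$ is even. It arises from $M$ exactly when $M$ consists of the $2$-cycles of $w$ and a perfect matching of these fixed points. Hence it arises $1\cdot3\cdots(2k-1)$ times. This number is odd, so the right hand side is also $\sum_{w^2=1}x_w$.
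\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Extend $S$ to the symmetric matrix
\begin{gather*}
X=(x_{ij})_{i,j\in[n+1]}:=\begin{pmatrix}S&0\\0&1\end{pmatrix}.
\end{gather*}
Then $\det(S_I)=\det(X_\tI)$, and \eqref{defalpha} becomes $a_{ij}=x_{ii}x_{jj}+x_{ij}^2$ for all $i,j\in[n+1]$. By \eqref{defpf}, Proposition~\ref{prop} for the matrix $X_\tI$ says that $\det(X_\tI)=\Pf\big(\alpha(S)_\tI\big)$.
\end{proof}

\subsection{Relation to earlier arguments}

\begin{Remark}\label{compare}
The identity of Ding and Kim \cite[Lemma~2.29]{DK} states that, for an alternating matrix $B$ of size $n$ and a column vector $v$,
\begin{gather*}
\det\big((B+v\,{}^tv)_I\big)=\det(A_\tI),\qquad A:=\begin{pmatrix}B&v\\-{}^tv&0\end{pmatrix}.
\end{gather*}
They apply it to symmetric matrices over $\FF_2$, see \cite[Proposition~2.32]{DK} and the account in \cite{DZ}. To obtain Theorem~\ref{thm} over any field of characteristic two, take $A=\alpha(S)$, so that $B+v\,{}^tv=\big(x_{ij}^2\big)$. The left hand side is then $\det(S_I)^2$ because squaring is a ring homomorphism. The right hand side is $\Pf(A_\tI)^2$ by Cayley's theorem, and one concludes by the uniqueness of square roots. The displayed identity needs its own proof, for instance by a bordered determinant and the vanishing of alternating determinants of odd size.

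The proof above uses none of these ingredients. In fact, Cayley's theorem in characteristic two is the special case of Proposition~\ref{prop} in which the diagonal is zero.
\end{Remark}

\begin{Remark}\label{credit}
The cancellation of $w$ against $w^{-1}$ is classical, and it is also the first step in \cite[Section~3.1]{vGM}. There it is followed by parity counts for the two recursions, whereas we count once, in the full Pfaffian. The idea of collecting a sum over partial matchings into a single Pfaffian is due to Lieb \cite{Lieb}, and a weighted version is Valiant's Pfaffian Sum Theorem \cite{Valiant}. The second paragraph of the proof of Proposition~\ref{prop} amounts to a direct proof of that theorem modulo two. Adjoining a diagonal entry $1$ is a familiar device for sums over involutions (loop hafnians), see for example \cite{KLLH}, where the numbers $1\cdot3\cdots(2k-1)$ also occur. Our contribution is the observation that these elementary steps already prove the whole theorem.
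\end{Remark}

\section{From matrices to projective varieties}\label{global}

In this section $K$ is a perfect field of characteristic two, for example $\FF_2$ or an algebraically closed field. The equations \eqref{defalpha} are equivalent to
\begin{gather*}
x_{ii}=a_{i,n+1},\qquad x_{ij}^2=a_{ij}+a_{i,n+1}a_{j,n+1}.
\end{gather*}
Hence $\alpha\colon\cS_n\to\cA_{n+1}$ is a bijection over $K$, and Theorem~\ref{thm} gives
\begin{gather}\label{images}
\pi(\cS_n)=\sigma(\cA_{n+1}).
\end{gather}

\subsection{The Lagrangian Grassmannian}\label{lag}
Let $f_1,\ldots,f_{2n}$ be a symplectic basis of $K^{2n}$, in which $f_i$ is paired with $f_{n+i}$. Write a Lagrangian subspace $W\in\LG(n,2n)$ as the column space of a $2n\times n$ matrix. For $I\subset[n]$, let $m_I(W)$ be the minor of this matrix on the rows $i$ with $i\in[n]\setminus I$ and $n+i$ with $i\in I$. The $W$ with $m_\varnothing(W)\ne0$ are the column spaces of the matrices $\binom{{\bf I}}{S}$, where ${\bf I}$ is the identity matrix and $S\in\cS_n$. For these matrices $m_I=\det(S_I)$. We identify this open subset with $\cS_n$ and extend $\pi$ by
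\begin{gather*}
\pi\colon \ \LG(n,2n)\longrightarrow\PP^{2^n-1},\qquad \pi(W)_\tI:=m_I(W).
\end{gather*}

A standard argument shows that the $m_I(W)$ cannot all vanish. Put $F:=\langle f_1,\ldots,f_n\rangle$ and choose $I$ such that $F=(W\cap F)\oplus\langle f_i\colon i\in I\rangle$. Let $L$ be the Lagrangian subspace spanned by the $f_i$ with $i\in I$ and the $f_{n+i}$ with $i\notin I$. A vector in $W\cap L$ is orthogonal to both summands of $F$, so it lies in $F^\perp=F$. It then lies in both summands, hence it is zero. Thus $W\cap L=0$, which means that $m_I(W)\neq0$.

\subsection{The spinor variety}
Suppose that $K$ is algebraically closed. As $\LG(n,2n)$ is an irreducible projective variety, its image $Z_n$ under $\pi$ is the Zariski closure of $\pi(\cS_n)$. The spinor variety $\bS_{n+1}\subset\PP^{2^n-1}$ is the variety of pure spinors of ${\rm Spin}(2n+1)$, or equivalently of even pure spinors of ${\rm Spin}(2n+2)$. By the classical parametrization of pure spinors \cite[Chapter~III]{Chevalley}, it is the Zariski closure of $\sigma(\cA_{n+1})$. Taking closures in \eqref{images} gives the following.

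\begin{Corollary}\label{cor}
Over an algebraically closed field of characteristic two, $Z_n=\bS_{n+1}$.
\end{Corollary}

\subsection{The quadrics}
The spinor variety is an intersection of quadrics in every characteristic \cite{Seshadri}, and \cite{vGM} concludes by quoting this fact. For completeness we verify the equations directly, over any perfect $K$ of characteristic two. Write $\sd$ for the symmetric difference, and abbreviate $\{i\}$ to $i$ in operations on sets. For subsets $U,V\subset[n+1]$ of odd size put
\begin{gather*}
Q_{U,V}:=\sum_{i\in U\sd V}z_{U\sd i}\,z_{V\sd i}.
\end{gather*}
These are the Wick relations. Let $Y\subset\PP^{2^n-1}(K)$ be their common zero set, and let $D_J$ be the open set $z_J\ne0$. The next lemma is known in all characteristics, see \cite{DW,BJ}.

\begin{Lemma}\label{wick}
The map $\sigma$ is a bijection from $\cA_{n+1}$ onto $Y\cap D_\varnothing$.
\end{Lemma}

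\begin{proof}
Let $A=(a_{ij})\in\cA_{n+1}$ and $p_J:=\Pf(A_J)$. Since $p_\varnothing=1$ and $p_{\{i,j\}}=a_{ij}$, the map $\sigma$ is injective, with image in $D_\varnothing$. For $\sharp U$ odd we have
\begin{gather}\label{row}
\sum_{j\in U}a_{ij}\,p_{U\setminus j}=\begin{cases}p_{U\cup i}&\text{if }i\notin U,\\0&\text{if }i\in U.\end{cases}
\end{gather}
For $i\notin U$, this follows by sorting the perfect matchings of $U\cup i$ by the partner of $i$. For $i\in U$, the term $j=i$ vanishes. Applying the first case to the other $p_{U\setminus j}$ gives the sum of $a_{ij}a_{ik}\,p_{U\setminus\{i,j,k\}}$ over ordered pairs of distinct $j,k\in U\setminus i$, in which $(j,k)$ cancels $(k,j)$.

By \eqref{row},
\begin{gather*}
\sum_{i\in V\setminus U}p_{U\cup i}\,p_{V\setminus i}=\sum_{i\in V}\sum_{j\in U}a_{ij}\,p_{U\setminus j}\,p_{V\setminus i}=\sum_{j\in U\setminus V}p_{U\setminus j}\,p_{V\cup j}.
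\end{gather*}
The two outer sums add up to $Q_{U,V}(p)$, which is therefore zero. So $\sigma(A)\in Y$.

Conversely, let $z\in Y$ with $z_\varnothing=1$, and define $A\in\cA_{n+1}$ by $a_{ij}:=z_{\{i,j\}}$ for $i\ne j$. For $i\notin U$ the equation $Q_{U,\{i\}}(z)=0$ reads $z_{U\cup i}=\sum_{j\in U}a_{ij}z_{U\setminus j}$. This is the recursion \eqref{row}, so $z_J=p_J$ by induction on $\sharp J$.
\end{proof}

\begin{Proposition}\label{quadr}
Over a perfect field $K$ of characteristic two, $\pi$ is a bijection from the set of Lagrangian subspaces of $K^{2n}$ onto $Y$. In particular, for $K$ algebraically closed, $Z_n=\bS_{n+1}$ is the intersection of the quadrics $Q_{U,V}=0$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm}, Lemma~\ref{wick} and the bijectivity of $\alpha$, the map $\pi$ sends $\pi^{-1}(D_\varnothing)=\cS_n$ bijectively onto $Y\cap D_\varnothing$.

For $T\subset[n]$, let $g_T$ be the linear map which exchanges $f_i$ and $f_{n+i}$ for $i\in T$ and fixes the other basis vectors. It is symplectic because $-1=1$, and $m_I(g_TW)=m_{I\sd T}(W)$. Since $I\mapsto\tI$ respects symmetric differences, we get $\pi\circ g_T=\tau_T\circ\pi$, where $(\tau_Tz)_J:=z_{J\sd\tT}$. The involution $\tau_T$ maps $D_\varnothing$ onto $D_\tT$, and it preserves $Y$ because $Q_{U,V}\circ\tau_T=Q_{U\sd\tT,V\sd\tT}$. Hence $\pi$ sends $\pi^{-1}(D_\tT)$ bijectively onto $Y\cap D_\tT$. As the $D_\tT$ cover $\PP^{2^n-1}$, the first statement follows. The second follows from the first and Corollary~\ref{cor}.
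\end{proof}

\end{document}
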